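\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\renewcommand{\vec}{\mathbf}
\newcommand{\R}{\mathbb R}
\newcommand{\Prb}{\mathbb P}
\newcommand{\OO}{\mathrm O}
\newcommand{\oo}{\mathrm o}
\newcommand{\dd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\ASD}{\mathrm{ASD}}
\newcommand{\dMP}{\mathrm{dMP}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{An Elementary Proof of Consistency for Lanczos-Based Spike Detection}
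\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abi Younes, Ding and Trogdon estimate the number of spikes, the outliers and the limiting spectrum of an $N\times N$ sample covariance matrix from $\OO(\log N)$ Lanczos steps. Their consistency proof rests on two Riemann--Hilbert analyses and a local law for the spiked model. We give a short proof under the same hypotheses and with the same rates. Each squared Cholesky entry computed by the algorithm is a ratio of two least-squares minima, and these minima are monotone in the measure. This fact gives both the exponential convergence of the entries and their stability under perturbation. The only facts needed about the random matrix are the locations of its eigenvalues. We also show that the constant in $\OO(\log N)$ must depend on the exponent of the failure probability.
\end{abstract}

\maketitle

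\section{Introduction}

In the spiked covariance model \cite{Johnstone}, a few large eigenvalues of the population covariance create outliers in the spectrum of the sample covariance matrix \cite{BBP}. A basic statistical task is to count them. Abi Younes, Ding and Trogdon \cite{ADT} do this without diagonalizing the matrix. They run a few steps of the Lanczos iteration from a random vector, extend the resulting Cholesky factor by constants, and count the poles of a continued fraction.

Their proof of consistency has three main ingredients: Riemann--Hilbert asymptotics of orthogonal polynomials \cite{KMVV,DT}, a Riemann--Hilbert perturbation theory \cite{DT}, and the anisotropic local law \cite{KY} extended to the spiked model. In this paper we replace the first two by elementary arguments, given in full, about the minimal norm of a monic polynomial. In place of the third we use eigenvalue rigidity for the matrix without spikes.

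\subsection{The model and the problem}
Let $X$ be a real $N\times M$ matrix whose entries are iid with mean zero and variance $1/M$. Given an orthonormal basis $(\vec v_i)$ and numbers $\sigma_1\ge\dots\ge\sigma_N>0$, put
\[
\Sigma_0=\sum_{i=1}^N\sigma_i\vec v_i\vec v_i^*,\qquad
\Sigma=\sum_{i=1}^N\tilde\sigma_i\vec v_i\vec v_i^*,\qquad \tilde\sigma_i=(1+d_i)\sigma_i .
\]
Here $d_1\ge\dots\ge d_r>0$, $d_i=0$ for $i>r$, and the number $r$ of spikes is fixed. The sample covariance matrices with and without spikes are
\[
W=\Sigma^{1/2}XX^*\Sigma^{1/2},\qquad W_0=\Sigma_0^{1/2}XX^*\Sigma_0^{1/2}.
\]
We write $\lambda_1\ge\dots\ge\lambda_N$ for the eigenvalues of $W$ and $\vec u_i$ for its orthonormal eigenvectors. Under Assumption~\ref{as:main} below, the asymptotic spectral distribution (ASD) $\mu_\ASD$ has a density on a single interval $I=[\gamma_-,\gamma_+]$. The outliers $\lambda_1,\dots,\lambda_r$ lie near deterministic points $\gamma_1,\dots,\gamma_r$ to the right of $I$. The problem is to recover $r$, $\gamma_\pm$, $\gamma_j$ and $\mu_\ASD$ from a few matrix-vector products.

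\subsection{An overview of the argument}\label{sec:overview}
Let $\vec b$ be uniform on the unit sphere and independent of $W$. The Lanczos iteration depends only on the eigenvector empirical spectral distribution (VESD)
\begin{equation}\label{eq:vesd}
\nu=\sum_{i=1}^Nw_i\delta_{\lambda_i},\qquad w_i=|\vec u_i^*\vec b|^2 .
\end{equation}
Following \cite{ADT}, we compare $\nu$ with the measure $\rho$ that keeps the outliers of $\nu$ and replaces its bulk by the limiting density. The comparison is made through the numbers
\begin{equation}\label{eq:H}
H_k(\rho)=\min\Big\{\int p^2\,\dd\rho\;:\;p\text{ real and monic of degree }k\Big\}.
\end{equation}
The squared Cholesky entries of $\rho$ are ratios of the numbers $H_k(\rho)$ and $H_k(x\rho)$. We estimate these minima in three steps.
\begin{enumerate}
\item An analytic weight is exponentially close to a weight for which $H_k$ can be computed exactly (Lemma~\ref{lem:bulk}).
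\item An outlying atom has the same effect as forcing $p$ to vanish there, up to an exponentially small error (Lemma~\ref{lem:atoms}).
\item If $\nu$ and $\rho$ have close Chebyshev moments, then $\int p^2\dd\nu/\int p^2\dd\rho$ is close to $1$ for every $p$ of low degree, so the minima are close (Lemma~\ref{lem:stable}).
\end{enumerate}
It follows that the Jacobi matrix built by the algorithm is close in norm to that of $\rho$, and the min-max principle counts the poles. The outcome is the main result of \cite[Theorems 6.1 and 6.2]{ADT}, stated precisely in Theorem~\ref{thm:main}.

\begin{theorem*}[Informal]
Fix $D>0$. After $\OO(\log N)$ Lanczos steps, with probability at least $1-N^{-D}$, the algorithm returns the correct $r$ and estimates $\gamma_\pm$, $\gamma_j$ and the Stieltjes transform of $\mu_\ASD$ at the rate $N^{-1/2+\oo(1)}$.
\end{theorem*}

One quantifier needs care. Our constant in $\OO(\log N)$ depends on $D$, whereas the statements in \cite{ADT} can be read as asserting that one constant serves for all $D$. That reading is false, because $\vec b$ is almost orthogonal to $\vec u_1$ with a probability that is only polynomially small. Appendix~\ref{app} proves this. We do obtain all $D$ at once with, for example, $\lceil\log N\log\log N\rceil$ steps.

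\subsection{Review and discussion of related work}
The estimator and the theorem are due to \cite{ADT}, which also surveys the methods based on eigenvalues. From that paper we take the comparison measure $\rho$, the use of concentration on the sphere, and the plan of comparing two Jacobi matrices in norm. We know of no other proof of the theorem. The tools used here have two origins.

\begin{itemize}
\item \textbf{Asymptotics of recurrence coefficients.} Exponential convergence for a fixed analytic weight with finitely many atoms is classical; see Geronimo \cite{Geronimo} and Damanik and Simon \cite{DS}. We need bounds that remain useful when the masses and the gaps between atoms shrink with $N$. Lemma~\ref{lem:bulk} is the approximation method of Bernstein and Szeg\H o \cite[Section 2.6 and Chapter XII]{Szego}. That atoms attract zeros goes back to Gonchar \cite{Gonchar} and Nikishin \cite{Nikishin}. The test polynomial in Lemma~\ref{lem:atoms} is modelled on the Kaniel--Paige--Saad bounds \cite{Saad}.
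\item \textbf{Perturbation of recurrence coefficients.} Fischer \cite{Fischer} studied the conditioning of the map from modified moments to these coefficients. Chen and Trogdon \cite{CT} used Chebyshev moments for the Lanczos iteration on random matrices, and their argument is the closest to Lemma~\ref{lem:stable}. They pass from moments to coefficients by a Riemann--Hilbert analysis, as Ding and Trogdon \cite{DT} do from Stieltjes transforms. The link between the Cholesky factor and the measure $x\rho$ is standard \cite{KG}.
\end{itemize}
Our contribution is to carry out all of these steps on the minima \eqref{eq:H}, where each takes a few lines. We quote two results from random matrix theory (Lemma~\ref{lem:input}). Both concern eigenvalue locations only.

\subsection{Organization of the paper and conventions}
Section~\ref{sec:alg} defines the estimator, and Section~\ref{sec:jacobi} proves the asymptotics of the Cholesky entries. Section~\ref{sec:rmt} gives the hypotheses and estimates the Chebyshev moments. Section~\ref{sec:analysis} is a deterministic analysis of the algorithm, and Section~\ref{sec:main} proves the theorem.

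The letters $C$ and $c$ denote large and small positive constants that do not depend on $N$. The Stieltjes transform of $\rho$ is $m_\rho(z)=\int(x-z)^{-1}\rho(\dd x)$. An event has \emph{overwhelming probability} if, for every $D$, its probability exceeds $1-N^{-D}$ for large $N$. We write $\xi\prec a$ if, for every $\epsilon>0$, the bound $|\xi|\le N^\epsilon a$ holds with overwhelming probability. As in the analysis of \cite{ADT}, arithmetic is exact.

\section{The Lanczos iteration and the estimator}\label{sec:alg}

\subsection{The Lanczos algorithm}
We use the following standard facts \cite{Deift,Gautschi}. Let $\rho$ be a finite measure with compact support in $[0,\infty)$, and let $p_0,p_1,\dots$ be its orthonormal polynomials. Its Jacobi matrix
\[
\cJ(\rho)=\Big(\int xp_ip_j\,\dd\rho\Big)_{i,j\ge0}
\]
is tridiagonal, with off-diagonal entries $b_k(\rho)>0$. It represents multiplication by $x$ on $L^2(\rho)$, and
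\[
\vec e_1^*(\cJ(\rho)-z)^{-1}\vec e_1=m_\rho(z)/\rho(\R).
\]
Every bounded symmetric tridiagonal matrix with positive off-diagonal entries is the Jacobi matrix of a measure on $\R$. In particular, its isolated eigenvalues are simple and are exactly the poles of this function.

We write $\cJ(\rho)=\cL(\rho)\cL(\rho)^*$, where $\cL(\rho)$ is lower bidiagonal with positive diagonal $(\alpha_k(\rho))_{k\ge0}$ and subdiagonal $(\beta_k(\rho))_{k\ge0}$. These entries are at most $\|\cJ(\rho)\|^{1/2}$. Running $n$ Lanczos steps on $(W,\vec b)$ produces the leading $n\times n$ block $J_n(\nu)$ of $\cJ(\nu)$. This block determines $\alpha_k(\nu)$ and $\beta_k(\nu)$ for $k\le n-2$.

\subsection{The estimator}\label{sec:estimator}
The following is the procedure of \cite[Algorithms P.2 and P.3]{ADT} with one starting vector, which is the case treated in their theorems. Its parameters are the number of steps $n$, an averaging window $1\le q\le n/2$, and an exponent $0<\delta<1/2$.
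\begin{enumerate}
\item Let $\wh\alpha$ and $\wh\beta$ be the averages of $\alpha_k(\nu)$ and $\beta_k(\nu)$ over $n-q-1\le k\le n-2$.
\item Let $\wh\cL$ be the semi-infinite lower bidiagonal matrix with entries $\alpha_k(\nu),\beta_k(\nu)$ for $k<n-q-1$, and entries $\wh\alpha,\wh\beta$ for all later $k$.
\item Set
\[
\wh\cJ=\wh\cL\wh\cL^*,\qquad \wh\gamma_\pm=(\wh\alpha\pm\wh\beta)^2,\qquad \wh m(z)=\vec e_1^*(\wh\cJ-z)^{-1}\vec e_1 .
\]
\item Let $\wh\gamma_1>\dots>\wh\gamma_{\wh r}$ be the poles of $\wh m$ to the right of $\wh\gamma_++N^{-\delta}$.
\end{enumerate}
In practice $\wh m$ is evaluated as a finite continued fraction, which we shall not need. Apart from finitely many entries, $\wh\cJ$ has constant diagonal $\wh\alpha^2+\wh\beta^2$ and constant off-diagonal $\wh\alpha\wh\beta$. Its essential spectrum is therefore $[\wh\gamma_-,\wh\gamma_+]$.

\section{Jacobi matrices, Cholesky factorizations and an extremal problem}\label{sec:jacobi}

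\subsection{Cholesky entries as ratios of minima}

\begin{lemma}\label{lem:ratio}
If $\rho$ has at least $n$ points of support in $(0,\infty)$, then $J_n(\rho)$ exists and is positive definite. For $k\le n-2$,
\[
\alpha_k(\rho)^2=\frac{H_k(x\rho)}{H_k(\rho)},\qquad
\alpha_k(\rho)^2\beta_k(\rho)^2=b_k(\rho)^2=\frac{H_{k+1}(\rho)}{H_k(\rho)} .
\]
\end{lemma}

\begin{proof}
The matrix $J_n(\rho)$ is the Gram matrix of $p_0,\dots,p_{n-1}$ in $L^2(x\rho)$. So it is positive definite, and $\alpha_k$ is the distance in $L^2(x\rho)$ from $p_k$ to the polynomials of lower degree. Since $p_k$ has leading coefficient $H_k(\rho)^{-1/2}$, this is the first formula. The second follows by comparing leading coefficients in the three-term recurrence.
\end{proof}

The definition \eqref{eq:H} gives the following \emph{comparison principle}. If $\int p^2\dd\rho'/\int p^2\dd\rho$ lies in $[1-\varepsilon,1+\varepsilon]$ for all $p$ of degree $k$, then so does $H_k(\rho')/H_k(\rho)$.

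\subsection{Exponential asymptotics}
Fix $A\ge1$ such that $I\subset[1/A,A]$ and $|I|\ge1/A$. Put
\[
\alpha=\frac{\sqrt{\gamma_+}+\sqrt{\gamma_-}}2,\qquad \beta=\frac{\sqrt{\gamma_+}-\sqrt{\gamma_-}}2,\qquad
\kappa=\alpha\beta,\qquad x(\zeta)=\alpha^2+\beta^2+\kappa(\zeta+\zeta^{-1}).
\]
Then $\phi\mapsto x(e^{\ri\phi})=|\alpha+\beta e^{\ri\phi}|^2$ maps $[0,\pi]$ onto $I$. In this variable, the semicircle weight on $I$ is
\[
\omega(\dd x)=\sqrt{(\gamma_+-x)(x-\gamma_-)}\,\dd x=4\kappa^2\sin^2\phi\,\dd\phi .
\]
The Chebyshev polynomials of the second kind for $I$ are defined by
\begin{equation}\label{eq:U}
U_l(x(\zeta))=\zeta^l+\zeta^{l-2}+\dots+\zeta^{-l},\qquad\text{so that}\quad U_l(x(e^{\ri\phi}))=\frac{\sin((l+1)\phi)}{\sin\phi}.
\end{equation}
The polynomial $\kappa^lU_l$ is monic, and $\int U_kU_l\,\dd\omega=2\pi\kappa^2\delta_{kl}$. For $|\zeta|\ge1$ we have $|U_l(x(\zeta))|\le(l+1)|\zeta|^l$. If $\zeta$ is also real, then $|U_l(x(\zeta))|\ge|\zeta|^l$.

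\begin{definition}
A function $g>0$ on $I$ is \emph{regular} if $g$ and $1/g$ extend analytically to $\{z:\dist(z,I)<1/A\}$ and have modulus at most $A$ there. For $0<\theta\le1$, a measure
\begin{equation}\label{eq:adm}
\rho=g\,\omega+\sum_{j=1}^sa_j\delta_{x_j}
\end{equation}
is \emph{$\theta$-admissible} if $g$ is regular, $x_j\in\{0\}\cup[\gamma_++1/A,A]$, $a_j\ge\theta$, and $|x_i-x_j|\ge\theta$ for $i\ne j$.
\end{definition}

In this section and in Section~\ref{sec:analysis}, constants depend only on $A$ and on an upper bound for $s$. The geometric mean
\[
G(g)=\exp\Big(\frac1\pi\int_0^\pi\log g(x(e^{\ri\phi}))\,\dd\phi\Big)
\]
is multiplicative in $g$. The mean value property of $\log|\alpha+\beta\zeta|$ gives $G(x)=\alpha^2$.

\begin{lemma}\label{lem:bulk}
If $g$ is regular and $k\ge C$, then $H_k(g\omega)=2\pi\kappa^{2k+2}G(g)\,(1+\OO(e^{-ck}))$.
\end{lemma}

\begin{proof}
The function $\log g(x(\zeta))$ is analytic and bounded on a fixed annulus about the unit circle. It is real on the circle and invariant under $\zeta\mapsto1/\zeta$. So it equals $\ell_0+\sum_{j\ge1}\ell_j(\zeta^j+\zeta^{-j})$, with real $\ell_j=\OO(e^{-cj})$ and $e^{\ell_0}=G(g)$. Put
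\[
v(\zeta)=\exp\Big(-\frac{\ell_0}2-\sum_{j\ge1}\ell_j\zeta^j\Big).
\]
Then $g=|v|^{-2}$ on the circle, and $v^{\pm1}$ are analytic and bounded for $|\zeta|<1+c$. The Taylor polynomial $u=\sum_{j\le k}u_j\zeta^j$ of $v$ therefore satisfies $u/v=1+\OO(e^{-ck})$ on the closed unit disc. In particular $u$ has no zeros there, and $u_0^{-2}=G(g)$. By the comparison principle, it suffices to show that the measure $\omega_u=|u(e^{\ri\phi})|^{-2}\omega$ has $H_k(\omega_u)=2\pi\kappa^{2k+2}u_0^{-2}$.

Let $P=\sum_{j\le k}u_jU_{k-j}$. By \eqref{eq:U},
\[
\frac{P\sin\phi}{|u(e^{\ri\phi})|^2}=\im\frac{e^{\ri(k+1)\phi}}{u(e^{\ri\phi})}
=\frac{\sin((k+1)\phi)}{u_0}+\text{sines of higher frequency},
\]
because $1/u$ has a real Taylor series. Integrating against $4\kappa^2\sin((l+1)\phi)$ gives
\[
\int PU_l\,\dd\omega_u=2\pi\kappa^2u_0^{-1}\delta_{kl},\qquad l\le k.
\]
So $\kappa^kP/u_0$ is the monic orthogonal polynomial of degree $k$. Its squared norm is its inner product with $\kappa^kU_k$, which is $2\pi\kappa^{2k+2}u_0^{-2}$.
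\end{proof}

\begin{lemma}\label{lem:atoms}
Let $\rho$ in \eqref{eq:adm} be $\theta$-admissible, and let $Q=\prod_{j=1}^s(x-x_j)$. For $k\ge s$,
\[
H_k(\rho)\le H_{k-s}(Q^2g\omega)\le(1+C\theta^{-s}e^{-ck})^2H_k(\rho).
\]
\end{lemma}

\begin{proof}
The middle term is the minimum of $\int p^2\dd\rho$ over the monic $p$ of degree $k$ that vanish at every $x_j$. This gives the first inequality. For the second, let $p$ attain $H_k(\rho)$, so that $|p(x_j)|^2\le H_k(\rho)/\theta$. The polynomial
\[
R(x)=\sum_{j=1}^sp(x_j)\,\frac{U_{k-s}(x)}{U_{k-s}(x_j)}\prod_{i\ne j}\frac{x-x_i}{x_j-x_i}
\]
has degree less than $k$ and agrees with $p$ at every $x_j$. We have $|U_{k-s}|\le k+1$ on $I$ and $|U_{k-s}(x_j)|\ge e^{c(k-s)}$. Hence $|R|\le C\theta^{-s}e^{-ck}H_k(\rho)^{1/2}$ on $I$. Now $p-R$ is monic and vanishes at every $x_j$, and the triangle inequality in $L^2(g\omega)$ finishes the proof.
\end{proof}

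\begin{theorem}\label{thm:asym}
Let $\rho$ be $\theta$-admissible. Put $(\alpha_*,\beta_*)=(\alpha,\beta)$ if $\rho$ has no atom at $0$, and $(\alpha_*,\beta_*)=(\beta,\alpha)$ if it has one. There is a constant $c_0>0$ such that, whenever $\theta^{-s}e^{-c_0k}\le c$,
\[
|\alpha_k(\rho)-\alpha_*|+|\beta_k(\rho)-\beta_*|\le C\theta^{-s}e^{-c_0k}.
\]
\end{theorem}

\begin{proof}
Write $\approx$ for equality up to a factor $1+\OO(\theta^{-s}e^{-c_0k})$. After enlarging $A$, the function $Q^2g$ is regular. The two lemmas then give
\[
H_k(\rho)\approx2\pi\kappa^{2(k-s)+2}G(Q^2g),
\]
and in particular $H_{k+1}(\rho)/H_k(\rho)\approx\kappa^2$. The same formula applies to $x\rho$, which is $(\theta/A)$-admissible after a further enlargement of $A$.

If $\rho$ has no atom at $0$, passing to $x\rho$ only replaces $g$ by $xg$. So $H_k(x\rho)/H_k(\rho)\approx G(x)=\alpha^2$. If $\rho$ has an atom at $0$, then also $Q$ becomes $Q/x$ and $s$ becomes $s-1$. The ratio is then $\approx\kappa^2/G(x)=\beta^2$. Now apply Lemma~\ref{lem:ratio}.
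\end{proof}

\section{Large sample covariance matrices and Chebyshev moments}\label{sec:rmt}

\subsection{The deformed Marchenko--Pastur law and the outliers}
The deformed Marchenko--Pastur law $\mu_\dMP$ is the probability measure whose Stieltjes transform $m=m_\dMP$ solves
\[
z=f(m(z)),\qquad f(y)=-\frac1y+\frac1M\sum_{i=1}^N\frac1{y+\sigma_i^{-1}},
\]
with $\im m(z)>0$ for $\im z>0$. Put $K=\min(N,M)$. The measure $\mu_\dMP$ gives mass $K/M$ to $(0,\infty)$ and has uniformly bounded support under the bounds below \cite[Section 2]{KY}. The ASD of $W$ is $\mu_\ASD=\frac MN\mu_\dMP+(1-\frac MN)\delta_0$, and its Stieltjes transform is denoted by $m_\ASD$.

\begin{assumption}\label{as:main}
There are constants $\tau>0$ and $A\ge1$ such that the following hold for large $N$.
\begin{enumerate}[(a)]
\item We have $\tau\le N/M\le1/\tau$, and each moment of $\sqrt M x_{ij}$ is bounded uniformly in $N$.
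\item We have $\tau\le\sigma_i\le1/\tau$ for all $i$. On $(0,\infty)$, the measure $\mu_\dMP$ is a regular function times $\omega$ on a single interval $I=[\gamma_-,\gamma_+]$. Moreover
\[
\gamma_-\ge\tau,\qquad\gamma_+-\gamma_-\ge\tau,\qquad\min_i|\sigma_i^{-1}+m(\gamma_\pm)|\ge\tau .
\]
\item For $j\le r$ we have $-1/m(\gamma_+)+\tau\le\tilde\sigma_j\le1/\tau$.
\item For $0<t\le\tau$ we have $\Prb\big(\min_{i<j\le r}N^{1/2}|\lambda_i-\lambda_j|<t\big)\le t^\tau$.
\end{enumerate}
\end{assumption}

This is \cite[Assumption 2]{ADT}, slightly weakened by the absolute value in (b) and by allowing an atom at $0$. Both $N<M$ and $N>M$ are covered. Enlarging $A$ if necessary, we have
\[
\mu_\ASD=g\,\omega+(1-K/N)\,\delta_0\qquad\text{with $g$ regular.}
\]
Define $\gamma_j=f(-1/\tilde\sigma_j)$ for $j\le r$. Define the quantiles $t_1>\dots>t_K$ in $I$ by $N\int_{t_i}^{\gamma_+}g\,\dd\omega=i-\frac12$. Condition (b) makes the edges and the bulk regular in the sense of \cite[Definition 2.7]{KY}, so the following published results apply.

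\begin{lemma}[{\cite[Theorem 3.12]{KY} and \cite[Theorem 3.2]{Ding}}]\label{lem:input}
Under Assumption~\ref{as:main}(a,b,c),
\[
\max_{i\le K}|\lambda_i(W_0)-t_i|\prec N^{-2/3},\qquad \max_{j\le r}|\lambda_j-\gamma_j|\prec N^{-1/2}.
\]
\end{lemma}

We also note that
\begin{equation}\label{eq:gap}
\gamma_++c\le\gamma_j\le C .
\end{equation}
Indeed, on $(\gamma_+,\infty)$ the function $m$ increases from $m(\gamma_+)$ to $0$, with inverse $f$. So (c) gives $m(\gamma_j)=-1/\tilde\sigma_j\ge m(\gamma_+)+\tau^3$. The square-root decay of the density gives $m(\gamma_++t)-m(\gamma_+)\le C\sqrt t$, which proves the lower bound. The upper bound follows from $|m(\gamma_++t)|\le1/t$.

\subsection{Chebyshev moments of the VESD}
For measures $\nu$ and $\rho$, put
\[
\Delta(\nu,\rho)=\max_{0\le l<2n}\Big|\int U_l\,\dd(\nu-\rho)\Big| .
\]
Since $\lambda_i=0$ for $i>K$, we compare the VESD \eqref{eq:vesd} with
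\begin{equation}\label{eq:rho}
\rho=g\,\omega+\sum_{j\le r}w_j\delta_{\lambda_j}+\Big(\sum_{i>K}w_i\Big)\delta_0 .
\end{equation}
We use two standard properties of the uniform vector $\vec b$. Each coordinate has density at most $C\sqrt N$. Also, by concentration on the sphere \cite[Theorem 5.1.4]{Vershynin}, every symmetric matrix $B$ independent of $\vec b$ satisfies
\begin{equation}\label{eq:sphere}
\vec b^*B\vec b-N^{-1}\tr B\prec N^{-1/2}\|B\|,
\end{equation}
uniformly in $B$. In particular $w_j\prec N^{-1/2}$.

\begin{lemma}\label{lem:moments}
Under Assumption~\ref{as:main}(a,b,c), if $n=N^{\oo(1)}$, then the measures \eqref{eq:vesd} and \eqref{eq:rho} satisfy $\Delta(\nu,\rho)\prec N^{-1/2}$.
\end{lemma}

\begin{proof}
The matrix $X^*\Sigma X-X^*\Sigma_0X$ is positive semidefinite of rank at most $r$. Hence
\[
\lambda_i(W_0)\le\lambda_i\le\lambda_{i-r}(W_0),\qquad r<i\le K .
\]
A subinterval of $I$ of length $t$ has $g\omega$-mass at least $ct^{3/2}$, so $t_{i-r}-t_i\le CN^{-2/3}$. By Lemma~\ref{lem:input}, with overwhelming probability $|\lambda_i-t_i|\le N^{-1/2}$ for all $r<i\le K$. Condition on a matrix $W$ with this property.

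Let $l<2n$. A complex point within $2n^{-2}$ of $I$ has the form $x(\zeta)$ with $1\le|\zeta|\le1+C/n$, so $|U_l|\le Cn$ there. By Cauchy's estimate, $|U_l'|\le Cn^3$ within $n^{-2}$ of $I$. Thus
\[
B=\sum_{r<i\le K}U_l(\lambda_i)\,\vec u_i\vec u_i^*
\]
has norm at most $Cn$, and
\[
\frac{\tr B}N=\frac1N\sum_{i\le K}U_l(t_i)+\OO(n^3N^{-1/2})=\int U_l\,g\,\dd\omega+\OO(n^3N^{-1/2}).
\]
The last step holds because $I$ splits into $K$ intervals of mass $1/N$, each containing one $t_i$. The outliers and the atom at $0$ cancel in $\nu-\rho$, so
\[
\int U_l\,\dd(\nu-\rho)=\vec b^*B\vec b-\int U_l\,g\,\dd\omega .
\]
Now apply \eqref{eq:sphere} and a union bound over $l$.
\end{proof}

\section{Analysis of the algorithm}\label{sec:analysis}

This section is deterministic. In it, $\nu$ is any probability measure with compact support in $[0,\infty)$, and the estimator of Section~\ref{sec:estimator} is built from $J_n(\nu)$.

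\subsection{Perturbation of the Cholesky entries}

\begin{lemma}\label{lem:stable}
Let $\rho$ be a finite measure on $[0,A]$ with $\rho\ge g\omega$ for a regular $g$, and put $\Delta=\Delta(\nu,\rho)$. If $n^2\Delta\le c$, then $J_n(\nu)$ exists and is positive definite, and
\[
|\alpha_k(\nu)-\alpha_k(\rho)|+|\beta_k(\nu)-\beta_k(\rho)|\le Cn^2\Delta,\qquad k\le n-2 .
\]
\end{lemma}

\begin{proof}
Let $F=p^2$ or $F=xp^2$, where $\deg p<n$. Expand $F=\sum_{l<2n}F_lU_l$. Since $F\ge0$ on $[0,\infty)$ and $|U_l|\le2n$ on $I$,
\[
|F_l|=\frac1{2\pi\kappa^2}\Big|\int FU_l\,\dd\omega\Big|\le Cn\int F\,\dd\rho .
\]
Summing over $l$ gives
\[
\Big|\int F\,\dd\nu-\int F\,\dd\rho\Big|\le Cn^2\Delta\int F\,\dd\rho .
\]
In particular $\int xp^2\dd\nu>0$ for $p\ne0$, so $\nu$ has at least $n$ points of support in $(0,\infty)$. By the comparison principle, $H_k(\nu)/H_k(\rho)$ and $H_k(x\nu)/H_k(x\rho)$ equal $1+\OO(n^2\Delta)$ for $k<n$. The claim follows from Lemma~\ref{lem:ratio} and the bound $\alpha_k(\rho),\beta_k(\rho)\le\sqrt A$.
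\end{proof}

\subsection{Edges, Stieltjes transform and poles}

\begin{theorem}\label{thm:det}
Let $\rho$ be $\theta$-admissible with $s$ atoms, of which $x_1>\dots>x_r$ lie to the right of $I$. Put
\[
\varepsilon=n^2\Delta(\nu,\rho)+\theta^{-s}e^{-c_0n/4}.
\]
If $\varepsilon\le c$, then the estimator is well defined and the following hold.
\begin{enumerate}[(i)]
\item $|\wh\gamma_\pm-\gamma_\pm|\le C\varepsilon$.
\item $|\wh m(z)-m_\rho(z)/\rho(\R)|\le C\varepsilon/(\im z)^2$ for $\im z>0$.
\item The function $\wh m$ has exactly $r$ poles to the right of $\wh\gamma_++C\varepsilon$, and the $j$th largest is within $C\varepsilon$ of $x_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\varepsilon$ is small, $n\ge4$, and so $n-q-1\ge n/4$. By Theorem~\ref{thm:asym}, the entries $\alpha_k(\rho),\beta_k(\rho)$ are within $C\varepsilon$ of $\alpha_*,\beta_*$ for all $k\ge n-q-1$. By Lemma~\ref{lem:stable}, the same is true of the averages $\wh\alpha,\wh\beta$. This proves (i), because $(\alpha_*\pm\beta_*)^2=\gamma_\pm$.

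Lemma~\ref{lem:stable} also controls the entries with $k<n-q-1$. Thus every entry of the bidiagonal matrix $\wh\cL-\cL(\rho)$ is $\OO(\varepsilon)$, and
\begin{equation}\label{eq:norm}
\|\wh\cJ-\cJ(\rho)\|\le C\varepsilon .
\end{equation}
The resolvent identity now gives (ii).

For (iii), let $E_1\ge E_2\ge\cdots$ be the min-max values of a bounded self-adjoint operator. They list the eigenvalues above the essential spectrum, and after these they equal the top of the essential spectrum. For $\cJ(\rho)$ we have $E_j=x_j$ for $j\le r$ and $E_{r+1}=\gamma_+$. Each $E_j$ is $1$-Lipschitz in the operator norm, so \eqref{eq:norm} and (i) give
\[
|E_j(\wh\cJ)-x_j|\le C\varepsilon\quad(j\le r),\qquad E_{r+1}(\wh\cJ)\le\wh\gamma_++C\varepsilon .
\]
Since $x_j\ge\gamma_++1/A$, the operator $\wh\cJ$ has exactly $r$ eigenvalues above $\wh\gamma_++C\varepsilon$. Its off-diagonal entries are positive, so these eigenvalues are simple and are the poles of $\wh m$ in that region.
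\end{proof}

\section{Statistical consistency of the estimator}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{as:main} holds, and fix $0<\delta<1/2$. For every $D>0$ there is a constant $C_D$ with the following property. Let $n\ge C_D\log N$ with $n=N^{\oo(1)}$, let $1\le q\le n/2$, and let $\epsilon>0$. For large $N$, with probability at least $1-N^{-D}$, the estimator is well defined and
\begin{enumerate}[(i)]
\item $|\wh\gamma_\pm-\gamma_\pm|\le N^{-1/2+\epsilon}$;
\item $|\wh m(z)-m_\ASD(z)|\le N^{-1/2+\epsilon}/(\im z)^2$ for all $z$ with $\im z>0$;
\item $\wh r=r$, and $|\wh\gamma_j-\gamma_j|\le N^{-1/2+\epsilon}$ for all $j\le r$.
\end{enumerate}
In particular, this applies to $n=\lceil C\log N\rceil$ for every $C\ge C_D$. If $n=N^{\oo(1)}$ and $n/\log N\to\infty$, then (i)--(iii) hold with overwhelming probability.
\end{theorem}

\begin{proof}
We may assume $\epsilon<1/2-\delta$. Let $\nu$ and $\rho$ be the measures \eqref{eq:vesd} and \eqref{eq:rho}. We have $\Prb(w_i<\theta)\le C\sqrt{N\theta}$ for each $i$. Together with Assumption~\ref{as:main}(d), this gives $L=L(D)$ such that, for $\theta=N^{-L}$,
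\[
\min(w_1,\dots,w_r,w_N)\ge\theta,\qquad\min_{i<j\le r}|\lambda_i-\lambda_j|\ge\theta
\]
with probability at least $1-\frac12N^{-D}$. By Lemma~\ref{lem:input}, Lemma~\ref{lem:moments} and \eqref{eq:sphere}, we also have, with overwhelming probability,
\begin{equation}\label{eq:good}
n^2\Delta(\nu,\rho)+\sum_{j\le r}\big(w_j+|\lambda_j-\gamma_j|\big)\le N^{-1/2+\epsilon/2}.
\end{equation}
We work on the intersection of these two events.

By \eqref{eq:gap}, the measure $\rho$ is $\theta$-admissible with $s\le r+1$, for a value of $A$ that does not depend on $N$, $D$ or $\epsilon$. Take
\[
C_D=4\big(L(r+1)+1\big)/c_0 .
\]
Then $\theta^{-s}e^{-c_0n/4}\le1/N$, so Theorem~\ref{thm:det} applies with $\varepsilon\le2N^{-1/2+\epsilon/2}$. For large $N$ we have $C\varepsilon<N^{-\delta}$, while the $r$ poles found there stay a fixed distance to the right of $\wh\gamma_+$. With \eqref{eq:good}, this proves (i) and (iii).

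For (ii), note that $\rho-\mu_\ASD$ equals $\sum_{j\le r}w_j\delta_{\lambda_j}$ plus a multiple of $\delta_0$. Its total mass is $\rho(\R)-1$, which has modulus at most $\Delta(\nu,\rho)$ because $U_0=1$. By \eqref{eq:good}, the signed measure $\chi=\rho/\rho(\R)-\mu_\ASD$ therefore has total variation at most $CN^{-1/2+\epsilon/2}$. It has mass zero and is supported in $[0,A]$, so
\[
|m_\chi(z)|=\Big|\int\frac{x}{z(x-z)}\,\chi(\dd x)\Big|\le\frac{CN^{-1/2+\epsilon/2}}{(\im z)^2}.
\]
Adding the bound in Theorem~\ref{thm:det}(ii) completes the proof.
\end{proof}

\appendix

\section{The constant must depend on the failure exponent}\label{app}

This appendix is not used in the proof above. It shows that with a fixed multiple of $\log N$ steps, neither the count nor the edge estimate holds with overwhelming probability.

\begin{proposition}
Let $X$ be Gaussian, $\Sigma_0$ the identity, $M=2N$, $r=1$ and $\tilde\sigma_1=3$. Take $q=1$ and $n=\lceil C_*\log N\rceil$, where $C_*$ is any sufficiently large constant. There are $c,D>0$ such that, for large $N$,
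\[
\Prb(\wh r=0)\ge N^{-D},\qquad\Prb\big(\wh\gamma_+-\wh\gamma_-\ge\gamma_+-\gamma_-+c\big)\ge N^{-D}.
\]
\end{proposition}

\begin{proof}
Assumption~\ref{as:main} holds, with $\alpha=1$, $\kappa=2^{-1/2}$, $\mu_\ASD=\omega/(\pi x)$ and $\rho=\mu_\ASD+w_1\delta_{\lambda_1}$. Fix $\delta<\delta'<1/2$. With overwhelming probability, $n^2\Delta(\nu,\rho)\le N^{-\delta'}$ and $\lambda_1=x(\zeta)$ with $1+c\le\zeta\le C$.

The density of $\vec u_1^*\vec b$ is bounded below on $[-2N^{-1/2},2N^{-1/2}]$. So if $y=y(W)\in[N^{-C},N^{-1}]$, then $y\le w_1\le2y$ has conditional probability at least $cN^{-C/2}$. This remains polynomially large after removing the exceptional event of the previous paragraph. We make two choices of $y$.

First take $y=N^{-1}\zeta^{-2n}$. Then $w_1|U_l(\lambda_1)|\le4n/N$ for $l<2n$, so $n^2\Delta(\nu,\mu_\ASD)\le2N^{-\delta'}$. Theorem~\ref{thm:det}, applied to the atomless measure $\mu_\ASD$, gives $\wh r=0$.

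For the second choice, use the computation in Lemma~\ref{lem:bulk} with $u$ the linear polynomial such that $|u|^2=\pi x$. It shows that $H_k(\mu_\ASD)=\kappa^{2k}$, and that the orthonormal polynomials of $\mu_\ASD$ are $p_k=U_k+\kappa U_{k-1}$. Hence $S_k=\sum_{i\le k}p_i(\lambda_1)^2$ is of order $\zeta^{2k}$, and $S_{k+1}/S_k=\zeta^2+\oo(1)$ as $k\to\infty$. The Gram determinant of $p_0,\dots,p_k$ in $L^2(\rho)$ is $1+w_1S_k$. This yields Uvarov's formula \cite{Uvarov},
\[
H_k(\rho)=\kappa^{2k}\,\frac{1+w_1S_k}{1+w_1S_{k-1}} .
\]
Take $y=1/S_{n-2}$, so that $t=w_1S_{n-2}\in[1,2]$. By Lemma~\ref{lem:ratio},
\[
\frac{b_{n-2}(\rho)^2}{\kappa^2}=\frac{(1+t\zeta^2)(1+t\zeta^{-2})}{(1+t)^2}+\oo(1)
=1+\frac{t(\zeta-\zeta^{-1})^2}{(1+t)^2}+\oo(1)\ge1+c .
\]
Finally, $\gamma_+-\gamma_-=4\kappa$, while Lemma~\ref{lem:stable} gives $\wh\gamma_+-\wh\gamma_-=4b_{n-2}(\nu)=4b_{n-2}(\rho)+\oo(1)$.
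\end{proof}

\end{document}
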